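\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vb}{\bar v}
\newcommand{\ub}{\bar u}
\newcommand{\tb}{\bar\theta}
\newcommand{\pb}{\bar p}
\newcommand{\vs}{\varsigma}
\newcommand{\bX}{\mathbf X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title[Strong shocks and large data for the Navier--Stokes--Fourier system]{Strong viscous shocks attract large data for the Navier--Stokes--Fourier system with adiabatic exponent near one}
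\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a viscous, heat-conducting ideal gas on a half-line with an outflow boundary or an impermeable wall, and on the whole line. Given any shock strength and any bound on the $H^1$ size of the data, we prove convergence to a translate of the viscous shock, provided that the adiabatic exponent is close enough to one. On the half-line the far field may be supersonic, and the data need not contain a shock: it may form at the boundary. For an insulated wall and on the line, the oscillation of the temperature may also be large. The proof extends to the heat-conducting gas a variational relative entropy that Mei and Yuan introduced for barotropic flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The one-dimensional motion of a viscous, heat-conducting ideal gas is governed by the Navier--Stokes--Fourier (NSF) system
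\begin{equation}\label{NSF}
\begin{cases}
\rho_t+(\rho u)_y=0,\\
(\rho u)_t+(\rho u^2+p)_y=\mu u_{yy},\\
E_t+((E+p)u)_y=\kappa\theta_{yy}+\mu(uu_y)_y,
\end{cases}
\qquad p=R\rho\theta,\quad E=\rho\Big(\frac{R\theta}{\gamma-1}+\frac{u^2}2\Big).
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature. We fix $R,\mu>0$ and describe the constants $\gamma>1$ and $\kappa>0$ by
\[
\e=\gamma-1,\qquad \nu=\frac{(\gamma-1)\kappa}{R\mu},
\]
so that $\gamma/\nu$ is the Prandtl number. On $\R_+=(0,\infty)$ the initial data $(\rho_0,u_0,\theta_0)$ tend to a state $(\rho_+,u_+,\theta_+)$ at infinity, and one of the following conditions holds at $y=0$.

\smallskip
\noindent Case 1 (outflow): $u=u_-<0$ and $\theta=\theta_-$.

\noindent Case 2 (impermeable wall at given temperature): $u=u_-=0$ and $\theta=\theta_-$.

\noindent Case 3 (insulated impermeable wall): $u=u_-=0$ and $\theta_y=0$.
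\smallskip

\noindent When $u_+<0$, Cases 2 and 3 describe a piston driven into the gas at speed $|u_+|$.

\medskip
\noindent$\bullet$ {\bf Viscous shock waves as asymptotic profiles.}
Suppose that $(\rho_-,u_-,\theta_-)$ is joined to $(\rho_+,u_+,\theta_+)$ by a 3-shock of the Euler equations with speed $\sigma$. Thus the Rankine--Hugoniot relations hold, $\rho_->\rho_+$ and $\sigma>u_\pm$. By Gilbarg \cite{G}, system \eqref{NSF} has a traveling wave $(\rho^S,u^S,\theta^S)(y-\sigma t)$ with these end states, unique up to translation. If $\sigma>0$ the wave is outgoing, and one expects it to describe the solution for large time.

Huang, Lee and Oh \cite{HLO} confirmed this in Cases 1 and 2 under three restrictions: the shock is weak, the perturbation is small, and the shock starts far from the boundary. They left open the outflow problem with a supersonic far field, where an outgoing shock is in general strong \cite[Remark 1.1]{HLO}. The piston problem at finite speed violates all three restrictions. We remove all three when $\gamma$ is close to one.

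\subsection{Literature review}
For the NSF system, Kawashima and Matsumura \cite{KM} proved stability of viscous shocks under small perturbations of zero integral, with a restriction involving $\gamma-1$ and the strength. Tang and Zhang \cite{TZ} allowed a class of large perturbations of weak shocks. The method of $a$-contraction with shifts of Kang and Vasseur \cite{KV} gives stability of weak composite waves on the line \cite{KVW} and for the inflow problem \cite{HKLO}.

For strong NSF shocks, Mascia and Zumbrun \cite{MZ} reduced stability under small perturbations to a spectral condition. That condition was studied numerically in \cite{HLZ}, and Humpherys \cite{H} proved spectral stability of sufficiently strong shocks. Chang, Xu and Zhao \cite{CXZ} treated small perturbations of a family of Becker shocks of finite amplitude. Large stationary outflow layers were constructed in \cite{WWY}.

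More is known for barotropic flow, where the wall problem goes back to Matsumura and Mei \cite{MM}. Vasseur and Yao \cite{VY} used an effective velocity to handle arbitrary strength. Zhang and Zhao \cite{ZZ} allowed large perturbations of weak shocks, and Wu and Yuan \cite{WY} allowed perturbations of strong shocks that are large in $H^1$ but have small energy. Mei and Yuan \cite{MY} proved stability for arbitrary strength and arbitrarily large perturbations on the line, for the pressure $\rho^\gamma$ with $\gamma>1$ and viscosity proportional to $\rho^k$, $0<k\le\gamma$. Their functional is the starting point of our proof.

We know of no earlier theorem for \eqref{NSF} that allows a strong shock and a large perturbation together. The idea of compensating for large amplitude by small $\gamma-1$ is due to Nishida and Smoller \cite{NS}. It was applied to strong rarefaction waves of \eqref{NSF} in \cite{NYZ}.

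\subsection{Main results}
Let $N>1$ be arbitrary. We consider 3-shocks and coefficients with
\begin{equation}\label{par}
N^{-1}\le\rho_\pm,\ \theta_+,\ \nu\le N,\qquad \rho_--\rho_+\ge N^{-1}.
\end{equation}

\begin{theorem}[Outflow and impermeable wall problems]\label{thm1}
For every $N>1$ there are $\gamma_0>1$ and $C>0$ with the following property. Let $1<\gamma\le\gamma_0$, and assume \eqref{par} and $\sigma\ge N^{-1}$. Let the data satisfy $u_0(0)=u_-$ and
\begin{equation}\label{data}
\rho_0,\theta_0\ge N^{-1},\qquad \|(\rho_0-\rho_+,u_0-u_+,\theta_0-\theta_+)\|_{H^1(\R_+)}\le N .
\end{equation}
In Cases 1 and 2 assume also that
\begin{equation}\label{dataD}
\theta_0(0)=\theta_-,\qquad \frac1{\gamma-1}\|\theta_0-\theta_+\|_{L^2(\R_+)}^2\le N.
\end{equation}
Then in each of Cases 1--3 there is a unique global strong solution, and $C^{-1}\le\rho,\theta\le C$. There is a Lipschitz shift $\bX$ with $|\bX(0)|\le C$ such that
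\[
\Psi(t,y)=(\rho,u,\theta)(t,y)-(\rho^S,u^S,\theta^S)(y-\sigma t-\bX(t))
\]
satisfies
\begin{equation}\label{concl}
\sup_{t\ge0}\|\Psi(t)\|_{H^1}^2+\int_0^\infty|\dot\bX|^2dt\le C,
\qquad \lim_{t\to\infty}\big(\|\Psi(t)\|_{L^\infty}+|\dot\bX(t)|\big)=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Cauchy problem]\label{thm2}
For every $N>1$ there are $\gamma_0>1$ and $C>0$ such that the conclusions of Theorem \ref{thm1} hold on $\R$ whenever $1<\gamma\le\gamma_0$, \eqref{par} holds, and
\[
\rho_0,\theta_0\ge N^{-1},\qquad\|(\rho_0,u_0,\theta_0)-(\rho^S,u^S,\theta^S)\|_{H^1(\R)}\le N.
\]
\end{theorem}

In both theorems the profile is normalized by $\rho^S(0)=\sqrt{\rho_-\rho_+}$.

\begin{corollary}[Vanishing dissipation]\label{cor}
In either theorem, replace $(\mu,\kappa)$ by $(\delta\mu,\delta\kappa)$ and the data by $(\rho_0,u_0,\theta_0)(y/\delta)$. For all $t,\delta>0$, the squared $L^2$ distance at time $t$ between the solution and the Euler shock located at $y=\sigma t$ is at most $C(\delta+\sqrt{\delta t})$.
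\end{corollary}

\begin{remark}
\begin{enumerate}
\item The Mach number of the shock tends to $\sqrt{\rho_-/\rho_+}$ as $\gamma\to1$. Thus every Mach number and every piston speed is covered by some $N$, and in Case 1 the far field may be supersonic.
\item Since the specific heat is $R/(\gamma-1)$, condition \eqref{dataD} bounds the thermal part of the initial relative entropy. It holds for some $N$ if compatible data are prescribed through the density and the entropy, with bounds independent of $\gamma$. It does force the oscillation of $\theta_0$ to be small. Case 3 and Theorem \ref{thm2} have no such restriction.
\item The number $\gamma_0$ depends on $N$, and we do not compute it. We do not prove global stability of all shocks for a fixed $\gamma$, such as $7/5$. In Cases 1 and 2, as in \cite{HLO}, the boundary temperature is the one given by the Rankine--Hugoniot relations.
\end{enumerate}
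\end{remark}

\subsection{Main ideas for the proof}
Following \cite{MY}, we let each pressure level of the comparison wave have its own position. We weight the relative entropy by the reciprocal of the comparison pressure, add a logarithmic cost for the spacing of the levels, and minimize. The entropy is written in the effective velocity of \cite{BD,VY}. Fixing a single shift by a local average of the volume is also taken from \cite{MY,WY}. Four further ideas are needed.

First, the limit $\gamma=1$ of \eqref{NSF} is still a system of three equations, with a variable temperature. We find a functional for it whose bad terms are bounded by the thermal dissipation times the squared \emph{logarithm} of the functional. This slow growth permits large temperature perturbations.

Second, we require all levels to lie inside the half-line. The constraint produces a boundary term, which has the good sign precisely because the shock is outgoing. No initial separation from the boundary is then needed.

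Third, the errors of order $\gamma-1$ must be integrable over infinite time. Subtracting the difference of two profiles makes them vanish on the exact shock. The part that is not localized at the shock is removed by a corrector, obtained by integration along isentropes.

Finally, at a boundary of given temperature the heat flux generates sound. We control its work by a convex function of the specific entropy. This is the only use of the bound in \eqref{dataD}.

\subsection{Organization of the paper}
Section 2 introduces mass coordinates and describes the profile. Section 3 constructs the shift and the weight, states the a priori estimate, and deduces Theorem \ref{thm1}. Sections 4 and 5 contain the zeroth order and higher order estimates; Theorem \ref{thm2} is proved at the end of Section 5. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}
We write $\|\cdot\|$ for the norm of $L^2(\R_+)$ and $\int$ for the integral over $\R_+$. We put $\Phi(s)=s-1-\ln s$. The letters $c,C$ denote positive constants that depend only on $N$.

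\subsection{Mass coordinates}
Choose the units of mass, length, time and temperature so that $R=\mu=\rho_-\rho_+=1$ and the mass flux $\rho_\pm(\sigma-u_\pm)$ equals $1$. Write $v=1/\rho$ and $v_\pm=e^{\pm m}$. The Rankine--Hugoniot relations become
\begin{equation}\label{RH}
u_\pm+v_\pm=\sigma,\qquad \theta_\pm=1-\e c_mv_\pm,\qquad c_m=\gamma^{-1}\cosh m .
\end{equation}
For small $\e$ the change of units is bounded in terms of $N$. The pair $(m,\nu)$ lies in a compact subset of $(0,\infty)^2$, and $b:=-u_-/v_-=1-\sigma/v_-$ lies in a compact subset of $[0,1)$.

Let $x=\int_0^y\rho\,dy'$. Then \eqref{NSF} takes the form
\begin{equation}\label{L}
Dv=u_x,\qquad Du+p_x=\Big(\frac{u_x}v\Big)_x,\qquad
D\theta+\e pu_x=\nu\Big(\frac{\theta_x}v\Big)_x+\e\frac{u_x^2}v
\end{equation}
on $x>0$, where
\[
p=\frac\theta v,\qquad D=\partial_t-\beta(t)\partial_x,\qquad \beta(t)=\frac{bv_-}{v(t,0)}\ge0 .
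\]
If $f$ and $Df$ are integrable, integration along particle paths gives
\begin{equation}\label{transport}
\frac d{dt}\int f=\int Df-\beta f|_{x=0}.
\end{equation}
This also defines $\beta f|_{x=0}$ for almost every $t$ when $f$ involves $v_x$.

\subsection{Viscous shock waves}
In mass coordinates the profile is a function $(\vb,\ub,\tb)(\xi)$ that solves \eqref{L} with $D=-\partial_\xi$. It satisfies $\ub+\vb=\sigma$ and $\vb(0)=1$. We put $\pb=\tb/\vb$. We compare it with the isothermal profile defined by
\[
F(\al)=2(\cosh m-\cosh\al),\qquad (\al^0)'=-F(\al^0),\quad \al^0(0)=0,\qquad v^0=e^{-\al^0},\quad u^0=\sigma-v^0 .
\]
The function $\al^0$ decreases from $m$ to $-m$, and
\begin{equation}\label{h0}
u^0-(\ln v^0)'=u_--e^m+e^{\al^0}.
\end{equation}

\begin{lemma}\label{profile}
There is $\lambda=\lambda(N)>0$ such that, for small $\e$, the functions $\om(\xi)=e^{-\lambda|\xi|}$ and $\eta=\vb-v^0$ satisfy
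\[
|\partial^k(v^0)'|\le C\om,\qquad|\partial^k\eta|+|\partial^k\tb'|\le C\e\om\qquad(0\le k\le3).
\]
In particular $|\tb-1|\le C\e$.
\end{lemma}
The proof is in Appendix A.

\section{A priori estimates and proof of the main theorem}

\subsection{Local existence of solutions}
A strong solution is one with $\rho,\theta>0$ and
\[
(\rho-\rho_+,u-u_+,\theta-\theta_+)\in C([0,t_*];H^1),\qquad u_{yy},\theta_{yy}\in L^2(0,t_*;L^2).
\]
On the line we subtract the profile instead of the constant state. We use the standard local theory; see \cite[Proposition 3.1]{HLO} for Cases 1 and 2, and \cite{AKM} for Case 3 and the line.

\begin{proposition}\label{local}
For the data of Theorems \ref{thm1} and \ref{thm2} there is a unique strong solution on a maximal time interval. It continues past any finite time up to which the above $H^1$ norm and $\|(1/\rho,1/\theta)\|_{L^\infty}$ remain bounded.
\end{proposition}

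\subsection{Construction of shift}
Fix $N_1=N_1(N)\ge16$ with $8/N_1\le\theta_0\le N_1/8$. Three large constants $K_0,K_1,K_2$ will be chosen in this order. We write $C_j$ for constants that depend on $N$ and $K_0,\dots,K_j$. Throughout, $\e$ is small in terms of all of these. Our first a priori assumption, on an interval $[0,t_*]$, is
\begin{equation}\label{A1}
K_1^{-1}\le v\le K_1,\qquad N_1^{-1}\le\theta\le N_1,\qquad \inf_{Z\ge0}\|v(t)-v^0(\cdot-Z)\|\le K_1 .
\end{equation}
Extend $(v,u)$ by $(v_-,u_-)$ to $x<0$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{lemma}\label{shift}
There is $L=L(N,K_1)\ge2$ such that, under \eqref{A1}, the equation
\begin{equation}\label{orth}
\int_\R\chi\Big(\frac{x-X}L\Big)\big(v(t,x)-\vb(x-X)\big)dx=0
\end{equation}
has a unique solution $X=X(t)$. It is of class $C^1$, and
\[
X\ge-L/2,\qquad |X(0)|+\|v-\vb(\cdot-X)\|\le C_1 .
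\]
With $\ell=\dot X+\beta-1$ and $I=\{x>0:|x-X|\le2L\}$,
\begin{equation}\label{ell}
|\ell|\le C_1\big(\|u+v-\sigma\|_{L^2(I)}+b|v(t,0)-v_-|\big).
\end{equation}
\end{lemma}
\begin{proof}
Take $Z\ge0$ with $\|v-v^0(\cdot-Z)\|_{L^2(\R)}\le CK_1$; at $t=0$ take $Z=0$. The left side of \eqref{orth} is $O=O_0(X-Z)+O_1$, where
\[
O_0(d)=\int_\R\chi(\xi/L)\big(v^0(\xi+d)-v^0(\xi)\big)d\xi,\qquad
|O_1|+L|\partial_XO_1|\le CK_1L^{1/2}.
\]
The function $O_0$ is increasing, $O_0(0)=0$, and $O_0'\ge c$ on $[-L/2,L/2]$. For large $L$ there is therefore exactly one zero, and at that zero $|X-Z|\le L/2$ and $\partial_XO\ge c/2$. Differentiating \eqref{orth} with $v_t=(u+\beta v)_x$ gives
\[
\ell\,\partial_XO=\frac1L\int\chi'\Big(\frac{x-X}L\Big)(u+v-\sigma)+\chi\Big(-\frac XL\Big)\beta\,(v(t,0)-v_-).\qedhere
\]
\end{proof}

From now on the profiles and $\om$ are evaluated at $\xi=x-X(t)$ unless another argument is shown. Note that $D\xi=-(1+\ell)$. Set
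\[
(\phi,\psi,\zeta)=(v-\vb,\,u-\ub,\,\theta-\tb),\qquad \om_0(t)=\om(X(t)).
\]
At $x=0$ we have $|\psi|\le C_1\om_0$. There we also have $|\zeta|\le C_1\e\om_0$ in Cases 1 and 2, and $|\zeta_x|\le C\e\om_0$ in Case 3. Define
\begin{align*}
\cQ_0&=\|(\phi_x,\zeta_x)\|^2+\int\om(\phi^2+\zeta^2)+\|\psi\|_{L^2(I)}^2+\ell^2+b|v(t,0)-v_-|^2+\om_0,\\
\cQ&=\cQ_0+\|(\psi_x,\psi_{xx},\zeta_{xx})\|^2 .
\end{align*}
We shall often use the elementary inequality
\begin{equation}\label{poinc}
\int\om f^2\le C_1\big(\|f\|^2_{L^2(I)}+\|f_x\|^2\big).
\end{equation}

\subsection{Construction of weight function}
We transfer the perturbation to the isothermal profile by setting
\[
V=v^0+\phi=v-\eta,\qquad U=u^0+\psi=u+\eta,\qquad T=1+\zeta,\qquad P=\frac TV,\qquad H=U-(\ln V)_x .
\]
Then $v/2\le V\le2v$ and $(2N_1)^{-1}\le T\le2N_1$. For $\al\in[-m,m]$ put
\begin{gather*}
z=e^{-\al}P,\qquad w=e^{-\al}(H-u_-+e^m)-1,\\
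\cE=\tfrac12e^\al w^2+e^{-\al}\big(T\Phi(1/z)+2(T-1)^2\big).
\end{gather*}
Regarded as a function of $(V,H,T,\al)$, the density $\cE$ has the derivatives
\begin{equation}\label{dE}
\begin{gathered}
\cE_V=1-z,\qquad \cE_H=w,\qquad \cE_T=e^{-\al}(\ln z+4\zeta),\\
-\cE_\al=Y:=e^\al\big(w+\tfrac12w^2\big)+e^{-\al}\big(T\ln z+2\zeta^2\big).
\end{gathered}
\end{equation}
Call a function $\al(x)$ admissible if it is locally absolutely continuous and nonincreasing on $[0,\infty)$, with $\al(0)=m$ and $\al(\infty)=-m$. Write $r=-\al_x$ and define
\begin{equation}\label{J}
J(t)=\inf_\al\int\Big[\cE+r\ln\frac r{F(\al)}-r+F(\al)\Big].
\end{equation}
The logarithmic term is zero where $r=0$. For $T\equiv1$ this is the isothermal counterpart of the functional in \cite{MY}. Our weight is $e^{-\al}$, where $\al$ is a minimizer.

\begin{lemma}\label{min}
Under \eqref{A1} the infimum is attained. For every minimizer, $r$ is positive and locally absolutely continuous on $[0,\infty)$, $Yr\in L^1$, and
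\begin{equation}\label{EL}
r_x=r(Y+2\sinh\al),\qquad r-F(\al)=-\int_x^\infty Yr\,dx' .
\end{equation}
Moreover, if $Z$ is the zero of $\al$, then
\begin{gather}
\|r\|_{L^\infty}\le C\ln(2+J),\qquad \int F(\al)+\|r-F(\al)\|\le C(1+J),\label{rbound}\\
\|\al-\al^0(\cdot-Z)\|_{H^1}\le C\|r-F(\al)\|.\label{rigid}
\end{gather}
\end{lemma}
The proof is in Appendix B.

\subsection{A priori estimates}
The remaining a priori assumptions are
\begin{equation}\label{A2}
J(t)\le K_0,\qquad \|(\phi,\psi,\zeta)(t)\|_{H^1}^2+\int_0^t\cQ\,d\tau\le K_2\qquad(0\le t\le t_*).
\end{equation}
At $t=0$ we have $\|\tb-\theta_+\|\le C_1\e$. Testing \eqref{J} with the function that decreases linearly from $m$ to $-m$ on $[0,1]$, we obtain
\begin{equation}\label{init}
J(0)+\|\zeta(0)\|^2\le C,\qquad \|(\phi,\psi,\zeta)(0)\|_{H^1}\le C_1 .
\end{equation}

\begin{proposition}\label{apriori}
There are $K_0,K_1,K_2,\e_0$, depending only on $N$, such that the following holds for $0<\e\le\e_0$. The inequalities \eqref{A1} and \eqref{A2} hold at $t=0$. If they hold on $[0,t_*]$, they hold there with $N_1,K_0,K_1,K_2$ replaced by half their values.
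\end{proposition}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}
The quantities in \eqref{A1} and \eqref{A2} are continuous in time; for $J$ see Section 4.1. By Propositions \ref{local} and \ref{apriori}, the solution is global and these bounds hold for all $t$. All constants now depend only on $N$.

The equations give $\partial_t(\phi,\psi,\zeta)\in L^2(0,\infty;L^2)$. With the $H^1$ bound, this makes $(\phi,\psi,\zeta)$ uniformly continuous in time with values in $L^\infty$. Since $\|(\phi,\psi,\zeta)\|_{L^\infty}^4\le C\cQ$ is integrable, it tends to zero. Because $\om_0$ is integrable and $X$ is Lipschitz and bounded below, $X\to\infty$. Then \eqref{ell} shows that $\ell\to0$.

Define $\bX$ by $\sigma t+\bX(t)=\int_0^{X(t)}v\,dx$. It is Lipschitz. Where $X>0$, which excludes a set of times of measure at most $C$,
\[
\dot\bX=\big(u+(1+\ell)v-\sigma\big)\big|_{x=X}=(\phi+\psi+\ell v)|_{x=X}.
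\]
This proves the claims on $\dot\bX$.

At the point with mass coordinate $x$ we have $y-\sigma t-\bX=\int_X^xv$. On the other hand, $(1/\vb,\ub,\tb)(\xi)$ is the value of $(\rho^S,u^S,\theta^S)$ at $\int_0^\xi\vb$. Both numbers have the sign of $\xi$ and modulus comparable to $|\xi|$, and for $X>0$ they differ by at most $\|\phi\|_{L^\infty}|\xi|$. The two values of the profile therefore differ by at most $Ce^{-c|\xi|}$, and by at most $C\|\phi\|_{L^\infty}$ when $X>0$. This gives \eqref{concl}.

The solution in Corollary \ref{cor} is $(\rho,u,\theta)(t/\delta,y/\delta)$. Its squared distance from the Euler shock is at most $C\delta(1+|\bX(t/\delta)|)$, and $|\bX(t)|\le C(1+\sqrt t)$ by \eqref{concl}. \qed

\section{Zeroth order estimates}
We assume \eqref{A1} and \eqref{A2} on $[0,t_*]$. Let $\Theta_1\ge0$ be a smooth convex function whose zero set is $[4/N_1,N_1/4]$. Put
\[
\Theta(T)=\Lambda(T-1)^2+\Lambda'\Theta_1(T),\qquad \Lambda=C_*\ln^2(2+K_0),\qquad \Lambda'=C_*K_0K_2,
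\]
where $C_*=C_*(N)$ is large. Let $\cJ=J+\int\Theta(T)$. For a minimizer $\al$ at time $t$ define
\[
\cD=\int\Big(\frac{z_x^2}z+\frac{T_x^2}V\Big)+\int rz\big(w^2+\Phi(1/z)+\zeta^2\big)+(rz+\beta\cE)|_{x=0}.
\]
The aim of this section is the following lemma. Its constants do not depend on $K_1$ or $K_2$.

\begin{lemma}\label{main}
There is $d\in L^1(0,t_*)$ such that $\cD\le d$ for almost every $t$ and every minimizer, and
\[
\cJ(t)+\int_0^td\,d\tau\le C\ln^2(2+K_0)\qquad(0\le t\le t_*).
\]
\end{lemma}

\subsection{Relative entropy method}
Let $\cR$ denote any function with $\|\om^{-1/2}\cR\|\le C_2\e\cQ^{1/2}$. Subtracting the profile equations from \eqref{L} and using Lemma \ref{profile}, we find
\begin{equation}\label{pert}
\begin{aligned}
D\phi&=\psi_x+\ell\vb',\\
D\psi&=-(p-\pb)_x+\Big(\frac{\psi_x}v+\ub'\Big(\frac1v-\frac1{\vb}\Big)\Big)_x+\ell\ub',\\
D\zeta&=\nu\Big(\frac{\zeta_x}v\Big)_x-\e p\psi_x+\e\frac{\psi_x^2}v+\cR .
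\end{aligned}
\end{equation}
Next, $DV=U_x+\ell\eta'$ and $DU=-p_x+(u_x/v)_x-(1+\ell)\eta'$. Hence
\[
DH+P_x=(P-p+\Sigma-\eta)_x-\ell\Big(\eta+\frac{\eta'}V\Big)_x,\qquad
\Sigma=\frac{u_x}v-\frac{U_x}V=-\frac{\eta u_x}{vV}-\frac{\eta'}V .
\]
When $\phi=\psi=\zeta=0$, the quantity $P-p+\Sigma-\eta$ is constant, by the momentum equations of the two profiles. Subtract this constant and put $f=(p-\pb)-(P-1/v^0)$. We obtain
\begin{equation}\label{model}
\begin{gathered}
DV=U_x+\cR,\qquad DH=-P_x-f_x+\cR,\\
DT=\nu\Big(\frac{T_x}V\Big)_x-\e p\psi_x+\e\frac{\psi_x^2}v+\cR .
\end{gathered}
\end{equation}
Products such as $\e\om\phi_x\psi_x$ are of type $\cR$, because $\|\phi_x\|^2\le K_2$ and $\|(\psi_x,\zeta_x)\|_{L^\infty}^2\le C\cQ$. As a function of $(\phi,\zeta,\xi)$, $f$ vanishes at $\phi=\zeta=0$. Its derivatives are $O(C_1\e)$, and those involving $\xi$ are $O(C_1\e\om)$.

We now differentiate $J$. Fix a minimizer $\al$ belonging to some time in $[0,t_*]$. Then $D\al=\beta r$. By \eqref{transport}, the integral in \eqref{J}, with this $\al$ held fixed, has the time derivative
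\[
\int\big(\cE_VDV+\cE_HDH+\cE_TDT-\beta Yr\big)-\beta\cE|_{x=0}.
\]
The boundary term is integrable in time and independent of $\al$, and $D(V,H,T)\in L^2(0,t_*;L^2)$. The norms $\|r\|_{L^\infty}$ and $\|\al+m\|$ are bounded uniformly over all these minimizers, by \eqref{rbound} and the identity $\al=\ln P-\ln z$. The derivative thus has an integrable bound independent of $\al$, and so $J$ is absolutely continuous.

The factors $\cE_V,\cE_H,\cE_T$ are continuous in time with values in $L^2$. The formula therefore holds for all such $\al$ at every Lebesgue point of $D(V,H,T)$ and of the boundary term. If $J$ is differentiable at such a time, its derivative is given by the formula for any minimizer at that time. By \eqref{EL}, $\int Yr=-r(0)$. Setting $S=\cE_T+\Theta'(T)$, we conclude that for almost every $t$
\begin{equation}\label{split}
\frac{d\cJ}{dt}=\mathbf M+\mathbf B,
\end{equation}
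where
\begin{align*}
\mathbf M&=\int\Big[(1-z)U_x-wP_x+\nu S\Big(\frac{T_x}V\Big)_x\Big]+\beta\big(r-\cE-\Theta(T)\big)\big|_{x=0},\\
\mathbf B&=\int\Big[-wf_x-\e Sp\psi_x+\e S\frac{\psi_x^2}v+(1-z)\cR+w\cR+S\cR\Big].
\end{align*}

\subsection{Estimates of leading-order terms}
\begin{lemma}\label{lead}
We have $\mathbf M\le-c\cD+\mathcal P$, where
$\mathcal P=-\big((1-z)\eta+\nu S\zeta_x/V\big)\big|_{x=0}$.
\end{lemma}
\begin{proof}
$\bullet$ {\bf The mechanical terms.} Let $\vartheta=T_x/T$. Since $\ln V=\ln T-\ln z-\al$,
\[
U-u_-=e^\al(1+w)-e^m+\vartheta-\frac{z_x}z+r,\qquad P_x=e^\al(z_x-rz).
\]
It follows that
\[
(1-z)U_x-wP_x=\big((1-z)(U-u_-)\big)_x+e^\al rzw+(e^\al-e^m+r)z_x+z_x\vartheta-\frac{z_x^2}z .
\]
Integrate over $(0,n)$ and let $n\to\infty$, noting that $z\to1$ and $r\to0$. By $\al(0)=m$ and \eqref{EL},
\[
\int(e^\al-e^m+r)z_x=-(rz)|_{x=0}+\int r\big[e^\al(z-1)-z(Y+e^\al-e^{-\al})\big].
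\]
Insert the formula \eqref{dE} for $Y$. The terms linear in $w$ cancel, and $\int r\sinh\al=\int_{-m}^m\sinh s\,ds=0$. Thus
\begin{equation}\label{key}
\begin{split}
\int\big[(1-z)U_x-wP_x\big]={}&-\int\frac{z_x^2}z-\int rz\Big(\frac{e^\al}2w^2+e^{-\al}A\Big)+\int z_x\vartheta\\
&-\big(rz+(1-z)\eta\big)\big|_{x=0},
\end{split}
\end{equation}
where
\[
A=T\ln z+\frac1z-1+2\zeta^2=T\Phi\Big(\frac1{Tz}\Big)+2\zeta^2-(T\ln T-T+1).
\]
We have $T\ln T-T+1\le\zeta^2$, and $T$ ranges in a compact set determined by $N$. Hence $A\ge c(\Phi(1/z)+\zeta^2)$.

If $\beta>0$ we are in Case 1, where $T(t,0)=1+O(\e)$. Then $\beta/z(t,0)=b+O(C_1\e)$. Since $b\le1-c$, in every case
\[
(\beta r-rz)|_{x=0}\le-c\,(rz)|_{x=0}.
\]

$\bullet$ {\bf A logarithmic gain.} We claim that
\begin{equation}\label{loggain}
W:=\int rz\ln^2z\le C(1+\|r\|_{L^\infty})\cD .
\end{equation}
For $z\le4$ we have $\ln^2z\le C\Phi(1/z)$. For $z\ge2$ we have $Y\ge c\ln z-C$, so that $r\ln z\le Cr_x+C'r$ by \eqref{EL}, with constants depending on $N$. Multiply this by $j(z)=z(\ln(z/2))_+$ and integrate by parts. The boundary term is nonpositive. Since $j\le Cz\Phi(1/z)$ and $|j'|\le C|\ln z|$,
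\[
W\le C\cD+C\int r|\ln z||z_x|\le C\cD+C\big(\|r\|_{L^\infty}W\cD\big)^{1/2}.
\]
This proves \eqref{loggain}.

$\bullet$ {\bf The thermal terms.} Since $T_x/V=e^\al z\vartheta$,
\[
\int S\Big(\frac{T_x}V\Big)_x=-\frac{S\zeta_x}V\Big|_{x=0}-\int\Big[z_x\vartheta+4Tz\vartheta^2+rz\vartheta(\ln z+4\zeta)+\Theta''(T)\frac{T_x^2}V\Big].
\]
We have $z\vartheta^2\le CT_x^2/V$. By \eqref{loggain} and \eqref{rbound}, the terms without a sign here and in \eqref{key} are bounded by
\[
C(1+\|r\|_{L^\infty})\cD^{1/2}\Big(\int\frac{T_x^2}V\Big)^{1/2}\le C\ln(2+K_0)\,\cD^{1/2}\Big(\int\frac{T_x^2}V\Big)^{1/2}.
\]
Since $\Theta''\ge2\Lambda$, Young's inequality absorbs them when $C_*$ is large.
\end{proof}

The dissipation $\cD$ is measured against a deformed profile. The next lemma compares it with the rigid one.

\begin{lemma}\label{coer}
Let $a=\al-\al^0(\cdot-X)$. Then $\|a\|\le C_1$ and
\[
\|a\|_{H^1}^2+\cQ_0\le C_1(\cD+\om_0),\qquad |\ell|+|\beta-b|\le C_1(\cD^{1/2}+\e).
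\]
\end{lemma}
\begin{proof}
Here $C_1^{-1}\le z\le C_1$. Let $\Delta=r-F(\al)$. By \eqref{EL},
\[
\Delta(x)=-\int_x^\infty Yr\,dx'=r(0)+\int_0^xYr\,dx' .
\]
We have $Y=Y_1+\frac12e^\al w^2$ with $\int Y_1^2r+\int w^2r+r(0)\le C_1\cD$. Use the first formula for $x\ge Z$ and the second for $x\le Z$. In each, the integral of $r$ over the interval of integration is $m-|\al(x)|\le CF(\al(x))$. Thus
\[
|\Delta|\le C_1\big((F\cD)^{1/2}+\cD\big),\qquad\text{and so}\qquad \Delta^2\le C_1(F+|\Delta|)\cD .
\]
Since $\int(F+|\Delta|)\le C_0$, estimate \eqref{rigid} gives
\begin{equation}\label{aZ}
\|\al-\al^0(\cdot-Z)\|_{H^1}^2\le\min\{C_0,\,C_1\cD\}.
\end{equation}

Let a subscript $s$ denote translation by $s$. By \eqref{h0}, for any $s$,
\begin{equation}\label{back}
\ln\frac V{v^0_s}=\ln T-\ln z-(\al-\al_s^0),\qquad
U-u_s^0=e^\al w+e^\al-e^{\al_s^0}+\Big(\ln\frac V{v_s^0}\Big)_x .
\end{equation}
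Hence $\|V-v_Z^0\|\le C_1$. Also $\|V-v_X^0\|=\|\phi\|\le C_1$, and $X,Z\ge-L/2$. Therefore $|X-Z|\le C_1$, and so $\|a\|\le C_1$.

By \eqref{aZ}, $\al$ falls below $-m/2$ within distance $C_0$ of $Z$. So $r\ge C_0^{-1}$ at some point within that distance. The equation for $r_x$ in \eqref{EL} and the bound $\|w\|\le C_0$ then give $r\ge C_1^{-1}$ on all of $I$. Consequently
\[
\|(w,\ln z,\zeta)\|_{L^2(I)}^2\le C_1\cD,\qquad \|(V-v_Z^0,\,U-u_Z^0)\|_{L^2(I)}^2\le C_1\cD,
\]
where the second estimate uses \eqref{aZ} and \eqref{back}.

Now $u+v-\sigma=(U-u_Z^0)+(V-v_Z^0)$, and
\[
b|v(t,0)-v_-|^2\le C_1(\beta\cE|_{x=0}+\e^2\om_0).
\]
With \eqref{ell}, these give the bounds on $\ell$ and $\beta-b$, and also $\ell^2\le C_1(\cD+\om_0)$.

Finally, \eqref{orth} says that $|\int\chi(\xi/L)\phi|\le C_1\om_0$. Write $\phi=(V-v_Z^0)+(v_Z^0-v_X^0)$. The last difference has one sign, and on $I$ its modulus is at least $C_1^{-1}|X-Z|$. Hence $|X-Z|\le C_1(\cD^{1/2}+\om_0)$, which bounds $\|a\|_{H^1}$. The remaining terms of $\cQ_0$ are bounded by \eqref{back} with $s=X$ and by \eqref{poinc}.
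\end{proof}

\subsection{Estimates of remaining terms}
Integrals such as $\int\phi\psi_x$ are not controlled by $\cQ$. We write them as time derivatives. Let $g(v,\theta,\xi)$ be smooth on
\[
[(2K_1)^{-1},2K_1]\times[(2N_1)^{-1},2N_1]\times\R,
\]
with $g(\vb(\xi),\tb(\xi),\xi)=0$. Define
\[
[g]=\max_{|k|\le3}\sup\big(|\partial_{v,\theta}^kg|+\om^{-1}|\partial_\xi\partial^k_{v,\theta}g|\big),\qquad
G(v,\theta,\xi)=\int_{\vb(\xi)}^vg\big(s,\theta(v/s)^\e,\xi\big)ds .
\]

\begin{lemma}\label{corr}
We have $|\int G|\le C_1[g]$ and
\[
\Big|\int g\psi_x-\frac d{dt}\int G-\nu\frac{G_\theta\zeta_x}v\Big|_{x=0}\Big|\le[g]\,(C_1\cQ_0+C_2\e\cQ).
\]
In Cases 1 and 2, $G_\theta|_{x=0}=q_g(v(t,0))+O(C_1[g]\om_0)$. Here $q_g(v)=G_\theta(v,\theta_-,-\infty)$ satisfies $q_g(v_-)=0$ and $|q_g'|\le C_1[g]$.
\end{lemma}
\begin{proof}
The vector field $\partial_v-\e p\,\partial_\theta$ annihilates $\theta v^\e$, so $G_v-\e pG_\theta=g$. Regard $G$ as a function of $(\phi,\zeta,\xi)$. It vanishes to second order at $\phi=\zeta=0$, and
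\[
|G|+\om^{-1}|G_\xi|\le C_1[g](\phi^2+\zeta^2).
\]
By \eqref{transport} and \eqref{pert},
\[
\frac d{dt}\int G=\int\Big[g\psi_x+\nu G_\theta\Big(\frac{\zeta_x}v\Big)_x+\ell\vb'G_v-(1+\ell)G_\xi+G_\theta\Big(\e\frac{\psi_x^2}v+\cR\Big)\Big]-\beta G|_{x=0}.
\]
Integrate the second term by parts, using $\|(G_\theta)_x\|\le C_1[g]\cQ_0^{1/2}$. The other terms are bounded directly; recall that $\beta\ne0$ only in Case 1. The last assertion holds because $G$ vanishes identically on $v=\vb$ and $|\partial_\xi G_\theta|\le C_1[g]\om$.
\end{proof}

\begin{lemma}\label{rem}
There is a function $g$ as above with $[g]\le C_2\e$ such that
\[
\Big|\mathbf B-\int g\psi_x\Big|\le C_2\e(\cQ+\cD).
\]
\end{lemma}
\begin{proof}
Let $S^0=v^0(\ln(Pv^0)+4\zeta)+\Theta'(T)$ be the value of $S$ at $\al=\al^0$. By \eqref{back} and Lemma \ref{coer},
\[
\|w-v^0\psi\|+\|S-S^0\|+\|\om^{1/2}(1-z,w,S)\|\le C_2(\cQ+\cD)^{1/2}.
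\]
Also $|S|\le C_2$ and $\|f_x\|\le C_1\e\cQ^{1/2}$. Up to the stated error, $\mathbf B$ therefore equals $-\int(v^0\psi f_x+\e S^0p\psi_x)$. Integrate the first term by parts. The boundary term and $\int(v^0)'\psi f$ are $O(C_1\e\cQ)$. The lemma follows with $g=v^0f-\e pS^0$.
\end{proof}

We also record the kinetic energy identity. Let $\psi_b(t)=\psi(t,0)=u_--\ub(-X)$, so that $\psi_b^2+\dot\psi_b^2\le C_1\cQ_0$. Put $\tilde\psi=\psi-\psi_be^{-x}$. Testing $\eqref{pert}_2$ with $\tilde\psi$, which vanishes at $x=0$, and using \eqref{poinc}, we get
\begin{equation}\label{kin}
\Big|\frac12\frac d{dt}\|\tilde\psi\|^2+\int\frac{\psi_x^2}v-\int(p-\pb)\psi_x\Big|\le C_1\big(\cQ_0+\cQ_0^{1/2}\|\psi_x\|\big).
\end{equation}

\subsection{Estimates on the boundary terms}
\begin{lemma}\label{bdry}
Let $\tilde q(t)$ be measurable with $|\tilde q|\le C_2$. In Cases 1 and 2 assume in addition that $\tilde q=q(v(t,0))+O(C_2\om_0)$, where $q\in C^1[K_1^{-1},K_1]$ satisfies $q(v_-)=0$ and $e^{-m}/2\le vq'(v)\le2$. Then
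\[
\nu\int_0^t\tilde q\,\frac{\zeta_x}v\Big|_{x=0}d\tau\le C\qquad(0\le t\le t_*).
\]
\end{lemma}
\begin{proof}
In Case 3 the integral is $O(C_2\e)$. We treat Cases 1 and 2. There \eqref{dataD} gives $\|\zeta(0)\|^2\le C\e$.

$\bullet$ {\bf The temperature perturbation stays small.} Test $\eqref{pert}_3$ with $\zeta/\theta$. Since $\tb'$ and $\zeta(t,0)$ carry a factor $\e$,
\[
\frac d{dt}\int\tb\,\Phi(\theta/\tb)+C_1^{-1}\|\zeta_x\|^2\le-\e\int\frac{\zeta\psi_x}v+C_2\e\cQ .
\]
Write $\zeta/v=(p-\pb)-\tb(1/v-1/\vb)$. The time integral of $\int(p-\pb)\psi_x$ is $O(C_2)$ by \eqref{kin} and \eqref{A2}. The same holds for the other part by Lemma \ref{corr}, because its corrector has $G_\theta=0$. Hence
\begin{equation}\label{small}
\|\zeta(t)\|^2+\int_0^t\|\zeta_x\|^2d\tau\le C_2\e,\qquad \int_0^t|\zeta_x(\tau,0)|^2d\tau\le C_2\e^{1/2},
\end{equation}
where the second bound follows by interpolation with \eqref{A2}.

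Let $\vs=\ln(\theta/\tb)+\e\ln(v/\vb)$, which is $\e$ times the perturbation of the specific entropy. Then $\|\vs(0)\|^2\le C\e$ and $\|\vs\|_{L^\infty}\le C_2\e^{1/4}$. By \eqref{L},
\begin{equation}\label{ent}
D\vs=\frac\nu\theta\Big(\frac{\zeta_x}v\Big)_x+\e\frac{\psi_x^2}{v\theta}+\cR,\qquad
\Big\|\vs_x-\frac{\zeta_x}\theta\Big\|\le C_1\e\cQ^{1/2}.
\end{equation}
Test \eqref{ent} with $\Omega\vs$, where $\Omega(\xi)=\int_{-\infty}^\xi\om$. Note that $D\Omega=-(1+\ell)\om$ and $\Omega|_{x=0}\le C_1\om_0$. We get
\[
\frac d{dt}\int\Omega\vs^2+\int\om\vs^2\le C_2\|\zeta_x\|\cQ^{1/2}+C_2\e^{1/4}\cQ .
\]
With \eqref{small}, this yields
\begin{equation}\label{small2}
\int_0^t\!\int\om\vs^2\,d\tau\le C_2\e^{1/4}.
\end{equation}

$\bullet$ {\bf A convex function of the entropy.} Let $k(s)=\theta_-q(v_-e^s)$, extended affinely to a $C^1$ function on $\R$. Then $k(0)=0$ and $c\le k'\le C$. The function $\Gamma(\vs)=\int_0^\vs k(s/\e)\,ds$ satisfies $0\le\Gamma\le C\vs^2/\e$, so $\int\Gamma(\vs(0))\le C$. Test \eqref{ent} with $k=k(\vs/\e)$ and use $|k|\le C|\vs|/\e$. This gives
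\begin{align*}
\frac d{dt}\int\Gamma(\vs)+\nu\frac{k\zeta_x}{v\theta}\Big|_{x=0}
\le{}&-\frac\nu\e\int(k'-C|\vs|)\frac{\zeta_x^2}{v\theta^2}\\
&+C_2\big(\|\zeta_x\|+\|\om^{1/2}\vs\|\big)\cQ^{1/2}+C_2\|\vs\|_{L^\infty}\cQ .
\end{align*}
The first term on the right is nonpositive. By \eqref{small} and \eqref{small2}, the time integral of the others is at most $C_2\e^{1/8}\le1$.

At $x=0$ we have $\vs/\e=\ln(v/v_-)+O(C_1\om_0)$, and so $k/\theta=\tilde q+O(C_2\om_0)$. Finally, $\int_0^t\om_0|\zeta_x(\tau,0)|\,d\tau\le C_2\e^{1/4}$ by \eqref{small}. The lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{main}}
Let $G$ be the corrector of the function $g$ of Lemma \ref{rem}, and let $\tilde q=(G_\theta-Sv/V)|_{x=0}$. Identity \eqref{split} and Lemmas \ref{lead}, \ref{corr} and \ref{rem} give, for small $\e$,
\[
c\cD\le-\frac d{dt}\Big(\cJ-\int G\Big)+\nu\tilde q\,\frac{\zeta_x}v\Big|_{x=0}+C_2\e\cQ=:c\,d(t).
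\]
Since $\al(0)=m$, the function $d$ does not depend on the minimizer. In Cases 1 and 2,
\[
\tilde q=q(v(t,0))+O(C_2\om_0),\qquad q(v)=e^{-m}\ln(v/v_-)+q_g(v),\qquad |q_g'|\le C_2\e .
\]
Thus Lemma \ref{bdry} applies in all three cases. We have $|\int G|\le C_2\e$. Moreover $\Theta_1(T)=0$ at $t=0$, so that $\cJ(0)\le C(1+\Lambda)$ by \eqref{init}. Integration in time completes the proof. \qed

\section{Higher order estimates}
Choose $K_0=K_0(N)$ so large that the right side in Lemma \ref{main} is at most $K_0/2$. This improves the assumption on $J$. We now improve the other assumptions.

\subsection{Pointwise bounds for the density}
\begin{lemma}\label{dens}
We have $C_0^{-1}\le v\le C_0$ and $\inf_{Z\ge0}\|v-v^0(\cdot-Z)\|\le C_0$.
\end{lemma}
\begin{proof}
Since $\int\Phi(1/z)\le CK_0$, the integral of $v$ over any unit interval is at most $C_0$, and any unit interval contains a point where $C_0^{-1}\le v\le C_0$. Integrating $(\sqrt z)_x$ from that point gives
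\[
\|1/v\|_{L^\infty}\le C\|z\|_{L^\infty}\le C_0(1+\cD).
\]
Put $\hat u=u-u_-$, $l=(\ln v)_x$ and $h=\hat u-l$. Then $|l|\le2|V_x/V|+C_1\e\om$ and $\|h-(H-u_-)\|\le C_2\e$. Recall that $V_x/V=\vartheta-z_x/z+r$ and $\int r^2\le C_0$. For small $\e$ we conclude that
\begin{equation}\label{loc}
\sup_{n\ge0}\int_n^{n+1}h^2dx\le C_0,\qquad
\Big\|\frac1v\Big\|_{L^\infty}+\int\frac{l^2+\theta_x^2}v+\beta h^2|_{x=0}\le C_0(1+d).
\end{equation}
For the boundary term we used $h=-l$ and $V_x/V=\eta-e^mw$ at $x=0$.

By \eqref{L} we have $Dh=-p_x$, and hence
\[
\tfrac12D(\hat u^2-h^2)=\hat u\Big(\frac{u_x}v\Big)_x+\frac{\theta l^2-l\theta_x}v .
\]
Fix $(t_1,x_1)$. For $t\le t_1$ let $\varpi=\exp(-|x-x_1-\int_t^{t_1}\beta\,d\tau|)$, so that $D\varpi=0$ and $|\varpi_x|=\varpi$. The quantity $\mathcal N=\frac12\int\varpi(\hat u^2-h^2)$ satisfies
\[
\mathcal N'+\frac12\int\varpi\frac{u_x^2+\hat u^2}v\le C\int\varpi\frac{h^2+l^2+\theta_x^2}v+\frac\beta2h^2\Big|_{x=0}\le C_0(1+d).
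\]
On a unit interval $B$, the Cauchy--Schwarz inequality gives
\[
\sup_B\hat u^2\le2\int_Bv\cdot\int_B\frac{u_x^2+\hat u^2}v .
\]
So $\mathcal N'+C_0^{-1}\mathcal N\le C_0(1+d)$. Since $\mathcal N(0)\le C$ and $\int d\,d\tau\le K_0$, we obtain $\mathcal N(t_1)\le C_0$.

With \eqref{loc}, this bounds $\hat u$, and hence $l$, in $L^2$ on every unit interval. The pointwise bounds on $v$ follow. They imply $\|\ln z\|\le C_0$. The last claim now follows from \eqref{rbound}, \eqref{rigid} and \eqref{back}.
\end{proof}

We choose $K_1$ larger than twice the constant in Lemma \ref{dens}. This improves the first and third bounds in \eqref{A1}.

\subsection{$H^1$-estimates for the specific volume}
By Lemma \ref{coer}, $\dot X=1-\beta+\ell\ge(1-b)/2-C_1d^{1/2}$. Hence $X(t)\ge ct-C_1$, so that $\int_0^t\om_0\,d\tau\le C_1$. The same lemma then gives
\begin{equation}\label{Q0}
\int_0^t\cQ_0\,d\tau\le C_1 .
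\end{equation}
In \eqref{kin}, apply Lemma \ref{corr} to $g=p-\pb$. Here $[g]\le C_1$ and $q_g(v)=((v/v_-)^\e-1)/\e$, so Lemma \ref{bdry} bounds the boundary term. Therefore
\begin{equation}\label{psi}
\|\psi(t)\|^2+\int_0^t\|\psi_x\|^2d\tau\le C_1 .
\end{equation}
The second identity in \eqref{back} with $s=X$, together with $\|w\|+\|a\|\le C_1$, now shows that $\|\phi\|_{H^1}\le C_1$. Also $\|\zeta\|\le C_0$, because $J\le K_0$.

\subsection{$H^1$-estimates for the velocity and the temperature}
Put $\tilde\zeta=\zeta-\zeta_be^{-x}$, where $\zeta_b=\zeta(t,0)$ in Cases 1 and 2, and $\zeta_b=-\zeta_x(t,0)$ in Case 3. Then $\tilde\zeta$ satisfies the homogeneous boundary condition, and $\zeta_b^2+\dot\zeta_b^2\le C_1\cQ_0$. By \eqref{pert} and $\|\phi_x\|\le C_1$,
\[
\Big\|\tilde\psi_t-\frac{\tilde\psi_{xx}}v\Big\|^2+\Big\|\tilde\zeta_t-\nu\frac{\tilde\zeta_{xx}}v\Big\|^2
\le C_1\big(\cQ_0+\|\psi_x\|^2+\|(\psi_x,\zeta_x)\|_{L^\infty}^2\big)+C_2\e^2\cQ .
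\]
Test the two equations with $-\tilde\psi_{xx}$ and $-\tilde\zeta_{xx}$, and use $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$. We obtain
\[
\frac d{dt}\|(\tilde\psi_x,\tilde\zeta_x)\|^2+C_1^{-1}\|(\psi_{xx},\zeta_{xx})\|^2\le C_1\big(\cQ_0+\|\psi_x\|^2\big)+C_2\e^2\cQ .
\]
With \eqref{init}, \eqref{Q0} and \eqref{psi}, this yields
\begin{equation}\label{H1}
\|(\phi,\psi,\zeta)(t)\|_{H^1}^2+\int_0^t\cQ\,d\tau\le C_1 .
\end{equation}

\medskip
\noindent$\bullet$ {\bf Proof of Proposition \ref{apriori}.}
Choose $K_2$ larger than twice the constant in \eqref{H1}. Only the bound on $\theta$ remains. Suppose that $T\notin[3/N_1,N_1/3]$ at some point. Since $\|T_x\|^2\le K_2$, we then have $\int\Theta_1(T)\ge c/K_2$. On the other hand, Lemma \ref{main} gives $\int\Theta_1(T)\le K_0/\Lambda'=1/(C_*K_2)$. These contradict each other when $C_*$ is large. As $\theta=T+O(\e)$, we conclude that $2/N_1\le\theta\le N_1/2$.

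By \eqref{init}, the constants can also be taken large enough that the assumptions hold at $t=0$. They are chosen in the order $N_1,C_*,K_0,K_1,L,K_2,\e_0$, each depending only on $N$ and on the preceding ones. \qed

\medskip
\noindent$\bullet$ {\bf Proof of Theorem \ref{thm2}.}
By Galilean invariance let $u_-=0$. Let $x\in\R$ be the Lagrangian mass coordinate, so that $\beta=b=0$. Take all norms and integrals over $\R$, allow $Z\in\R$ in \eqref{A1}, and replace the condition $\al(0)=m$ by $\al(-\infty)=m$.

The argument of Appendix B applies at both ends of the line and shows that $r-F(\al)\to0$ at $-\infty$ as well. Testing \eqref{J} with $\al^0$ gives \eqref{init}. All the estimates above then hold with $\om_0$ and the terms at $x=0$ deleted. Lemma \ref{bdry} and the lower bound on $X$ are not needed. In Section 3.5, $\sigma t+\bX(t)$ is now the position of the particle $X(t)$, and the rest is unchanged. \qed

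\appendix
\section{The profile for $\gamma$ near one}
We prove Lemma \ref{profile}. Let $\Pi(v)=(v-v_-)(v_+-v)$, so that $(v^0)'=\Pi(v^0)$. Write $\tb=1-\e c_m\vb+\e n$. By \eqref{RH}, the once integrated profile equations are
\[
\vb'=\Pi(\vb)-\e n,\qquad \nu n'+\vb n=-\tfrac12\vb\,\Pi(\vb)+\nu c_m\vb' .
\]
Choose $\lambda>0$ with $2\lambda<\min\{v_+-v_-,\,v_-/\nu\}$ for all admissible $(m,\nu)$. Let $B^k$ be the space of $C^k$ functions whose derivatives of order at most $k$ are $O(\om)$. By variation of constants, the maps
\[
\eta\mapsto\eta'-\Pi'(v^0)\eta\ \text{ on }\{\eta\in B^1:\eta(0)=0\},\qquad
n\mapsto\nu n'+v^0n\ \text{ on }B^1
\]
are isomorphisms onto $B^0$. For the first, integrate from $0$ and use $\Pi'(v_\pm)=\mp(v_+-v_-)$. For the second, integrate from $-\infty$.

At $\e=0$ the system therefore has a solution with $\vb=v^0$ and $n\in B^1$. Its linearization there is triangular, with these two maps on the diagonal. The implicit function theorem gives a solution with $\|\eta\|_{B^1}\le C\e$ and $\|n\|_{B^1}\le C$, uniformly on the compact set of parameters. By uniqueness \cite{G} it is the viscous shock. The bounds on higher derivatives follow from the equations. \qed

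\section{The minimizing weight}
We prove Lemma \ref{min}. The function $\mathcal L(r,F)=r\ln(r/F)-r+F$, set equal to $+\infty$ when $F=0<r$, is convex and lower semicontinuous. It satisfies $\mathcal L\ge(\sqrt r-\sqrt F)^2$, and for bounded $F$ it is superlinear in $r$.

\medskip
\noindent$\bullet$ {\bf Existence.}
The infimum is finite, as the piecewise linear competitor shows. Along a minimizing sequence the functions $r$ are equi-integrable. A subsequence of the functions $\al$ thus converges locally uniformly, with $r$ converging weakly in $L^1_{\rm loc}$. The limit has $\al(0)=m$, and by lower semicontinuity its integral is at most $J$. Since $P\to e^{-m}$ at infinity and $\Phi(1/z)$ is integrable, $\al(\infty)=-m$. So the limit is a minimizer.

\medskip
\noindent$\bullet$ {\bf The Euler--Lagrange equation.}
For $0\le\varphi\in C_c^\infty(0,\infty)$ consider the competitor $\al_s(x)=\al(x-s\varphi(x))$. A change of variable and the identity
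\[
\mathcal L(kr,F)/k=\mathcal L(r,F)+r\ln k+F(1/k-1)
\]
show that the derivative of $\int\mathcal L$ at $s=0$ is $-\int(r-F)\varphi'$.

As $s\downarrow0$, the nonnegative quotients $(\al_s-\al)/s$ converge to $r\varphi$ in $L^1$ and almost everywhere. The function $\cE_\al=-Y$ is bounded above by $C_1$. Minimality and Fatou's lemma therefore give $Yr\in L^1_{\rm loc}$ and $(r-F)_x\ge Yr$ in the sense of distributions. In particular $r-F-C_1\al$ is nondecreasing, so $r$ is locally bounded.

Dominated convergence now allows both signs of $s$, and we obtain $(r-F)_x=Yr$. Since $F(\al)_x=2r\sinh\al$, this is the first equation in \eqref{EL}. It is linear in $r$, with a coefficient in $L^1_{\rm loc}([0,\infty))$, so $r$ is positive and continuous up to $x=0$. By the monotonicity above, $r-F$ has a limit at infinity. The limit is zero because $r\in L^1$ and $F\to0$. This gives $Yr\in L^1$, the second equation in \eqref{EL}, and the boundedness of $r$.

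\medskip
\noindent$\bullet$ {\bf The bounds.}
The inequality $\mathcal L\ge(\sqrt r-\sqrt F)^2$ and the identity $\int r=2m$ give
\[
\int F\le C(1+J),\qquad \|r-F\|^2\le C(1+\|r\|_{L^\infty})J.
\]
Next, $-Y\le C+C\ln(1+V)$ and $V\le C(1+\cE)$. Apply Jensen's inequality to \eqref{EL} with the probability measure $r\,dx/(2m)$:
\[
\|r\|_{L^\infty}\le C+C\ln\Big(\frac1{2m}\int(1+V)r\Big)\le C+C\ln\big(1+\|r\|_{L^\infty}J\big).
\]
This proves \eqref{rbound}.

Finally, let $\hat a=\al-\al_Z^0$, where $\al_Z^0=\al^0(\cdot-Z)$. Then $\hat a(Z)=0$ and
\[
\hat a_x=\mathfrak m\,\hat a-(r-F(\al)),\qquad \mathfrak m=2\int_0^1\sinh(\al_Z^0+s\hat a)\,ds .
\]
The functions $\al$ and $\al_Z^0$ have the same sign. So the bounded coefficient $\mathfrak m$ satisfies $\mathfrak m\ge\al_Z^0$ for $x<Z$ and $\mathfrak m\le\al_Z^0$ for $x>Z$. When the equation is solved outward from $Z$, the kernel in Duhamel's formula is therefore at most $Ce^{-c|x-x'|}$. Young's inequality gives \eqref{rigid}. \qed

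\end{document}
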